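\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Walk Dimension of the Sierpi\'nski Gasket from Cell Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof, without diffusion, that the Sierpi\'nski gasket has walk dimension $\log5/\log2$. Two one-step inequalities for cell averages show that the non-local form of index $\beta$ is a regular Dirichlet form for all $\beta$ below this value, and that otherwise its domain contains only constants.
\end{abstract}

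\section{Introduction}

On $\R^n$, the quadratic form
$$\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+\beta}}\,\md x\,\md y,$$
taken on all $L^2$ functions for which it is finite, is a regular Dirichlet form if $0<\beta<2$, and has domain $\{0\}$ if $\beta\ge2$. The analogous threshold on an Ahlfors regular metric measure space is called the \emph{walk dimension} of the space.

Let $K$ be the Sierpi\'nski gasket (SG), let $\nu$ be its normalized Hausdorff measure, and put $\alpha=\log3/\log2$ and $\beta^*=\log5/\log2$. For $\beta>0$, consider
$$
\begin{cases}
\Ee_\beta(u,u)=\int_K\int_K\frac{(u(x)-u(y))^2}{|x-y|^{\alpha+\beta}}\,\nu(\md x)\nu(\md y),\\
\Ff_\beta=\{u\in L^2(K;\nu):\Ee_\beta(u,u)<+\infty\}.
\end{cases}
$$
This is a \emph{regular Dirichlet form} \cite{FOT11} if it is closed and Markovian, and $\Ff_\beta\cap C(K)$ is dense both in $C(K)$ for the uniform norm and in $\Ff_\beta$ for the norm $(\Ee_\beta(u,u)+\norm{u}_2^2)^{1/2}$. We prove the following two statements, which give the walk dimension $d_w=\beta^*$.
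\begin{itemize}
\item For $0<\beta<\beta^*$, $(\Ee_\beta,\Ff_\beta)$ is a regular Dirichlet form on $L^2(K;\nu)$ (Theorem \ref{thm_regular}).
\item For $\beta\ge\beta^*$, every function in $\Ff_\beta$ is constant (Theorem \ref{thm_trivial}).
\end{itemize}

The statements themselves are known. The classical route goes through the Brownian motion on SG \cite{BP88}, its heat kernel estimates and subordination, see \cite{Pie00,Kum03}. Grigor'yan and Yang \cite[Corollary 7.12, Theorem 8.2]{GY18} treated $\alpha<\beta<\beta^*$ and $\beta>\beta^*$ without diffusion, by reflecting a random walk from \cite{KLW17} at its Martin boundary and taking a trace. Kong and Lau \cite{KL16} studied the same walk through effective resistances.

Shorter proofs came later. Following Jonsson \cite{Jon96}, Yang \cite{Yan18} compared $\Ee_\beta$ with a sum of energies of point values, to which harmonic extension can be applied; see also \cite{GL17}. This comparison requires $\beta>\alpha$, and rests on the H\"older embedding of \cite{GHL03} and on two chaining arguments. The work closest to ours is \cite{Yan17}. There Yang uses cell averages, derives a weak monotonicity of their energies from resistance estimates, and deduces triviality for $\beta\ge\beta^*$ as we do in Section \ref{sec_trivial}. Regularity for $\alpha<\beta<\beta^*$ is obtained there by a separate construction. The general results of \cite{Shi24,Yan26} start from a local energy that satisfies a Poincar\'e inequality and a capacity or cutoff estimate.

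Our aim is a proof that needs none of these tools. We work throughout with an energy $D_n(u)$ of the averages of $u$ over the cells of level $n$, and proceed in three steps.

First, a Cauchy--Schwarz inequality with three terms gives $D_n(u)\le5D_{n+1}(u)$. The number $5$ arises as $3\cdot(\frac13+1+\frac13)$.

Second, $\Ee_\beta(u,u)$ is comparable to $\sum_n2^{\beta n}D_n(u)$ for all $\beta>0$ and all $u\in L^2(K;\nu)$. These two steps already give triviality.

Third, an explicit refinement of step functions divides the energy by at least $5$. Iterating it produces one sequence of continuous approximations, which yields both density properties for all $\beta<\beta^*$.

The method of averages is due to Kusuoka and Zhou \cite{KZ92}, and Strichartz \cite{Str01} described the energy and the harmonic functions on SG in these terms. The two one-step inequalities belong to that circle of ideas, and we claim no priority for them. In particular, our refinement rule is the one obeyed by the averages of harmonic functions. The comparison in the second step is known, see \cite[Lemma 3.1]{HK06} and \cite{Yan17}, and smoothing local averages is a standard way to prove density. Our contribution is to combine these ingredients into a direct argument for the whole range of $\beta$. All of them are proved below.

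Section \ref{sec_graph} describes the cell graphs, and Section \ref{sec_energy} carries out the first two steps. Section \ref{sec_regular} proves regularity and Section \ref{sec_trivial} proves triviality. The constants implicit in $\asymp$ depend only on $\beta$, unless stated otherwise.

\section{Sierpi\'nski Gasket and Cell Graphs}\label{sec_graph}

In this section, we fix notation and record two geometric facts.

Let $p_0,p_1,p_2$ be the vertices of an equilateral triangle of side $1$ and let $f_i(x)=(x+p_i)/2$, so that $K=f_0(K)\cup f_1(K)\cup f_2(K)$. For a word $w=w_1\ldots w_n\in W_n=\{0,1,2\}^n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. The \emph{$n$-cell} $K_w=f_w(K)$ has diameter $2^{-n}$, measure $3^{-n}$ and three \emph{corners} $f_w(p_i)$. Two distinct $n$-cells meet in at most one point, which is a corner of both, and no point lies in three $n$-cells. The words $w0,w1,w2$ are the \emph{children} of $w$. Each corner of $K_w$ lies in the cell of exactly one child, and different corners correspond to different children.

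For $n\ge1$, we make $W_n$ a graph by writing $v\sim w$ if $v\ne w$ and $K_v\cap K_w\ne\emptyset$. A sum over $v\sim w$ counts each edge once. For $v\sim w$, let $v_w$ be the child of $v$ whose cell contains the point $K_v\cap K_w$. The description above gives the first fact.
\begin{itemize}
\item[(G1)] The edges of $W_{n+1}$ are the edges $\{wi,wj\}$, $i\ne j$, between siblings (type I), and one edge $\{v_w,w_v\}$ for each edge $\{v,w\}$ of $W_n$ (type II). Each word lies on at most one edge of type II.
\end{itemize}
Since $W_1$ is a triangle, every $W_n$ is connected and has degrees at most $3$.

Each $n$-cell lies in a triangle of the triangular lattice of mesh $2^{-n}$ and contains its vertices. Two lattice triangles with no common vertex are at distance at least $\frac{\sqrt3}{2}2^{-n}$. This gives the second fact.
\begin{itemize}
\item[(G2)] Let $v,w\in W_n$, $x\in K_v$ and $y\in K_w$. If $K_v\cap K_w\ne\emptyset$, then $|x-y|\le2^{1-n}$. Otherwise $|x-y|>2^{-n-1}$.
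\end{itemize}

For each $x\in K$, fix words $\omega_n(x)\in W_n$ such that $x\in K_{\omega_n(x)}$ and $\omega_{n+1}(x)$ is a child of $\omega_n(x)$. The choice is unique outside a countable set. We identify $a:W_n\to\R$ with the step function $x\mapsto a(\omega_n(x))$ on $K$. The orthogonal projection of $L^2(K;\nu)$ onto these step functions is
$$P_nu(w)=3^n\int_{K_w}u\,\md\nu,\qquad w\in W_n.$$
We have $P_kP_n=P_k$ for $k\le n$. Moreover, $P_nu\to u$ uniformly if $u\in C(K)$, and hence in $L^2$ for all $u\in L^2(K;\nu)$.

\section{Energies of Cell Averages}\label{sec_energy}

In this section, we prove a monotonicity property of the energies
$$D_n(u)=3^{-n}\sum_{v\sim w\text{ in }W_n}\bigl(P_nu(v)-P_nu(w)\bigr)^2,\qquad u\in L^2(K;\nu),\ n\ge1,$$
and express $\Ee_\beta$ through them. The function $D_n^{1/2}$ is a seminorm, and the degree bound gives
\begin{equation}\label{eqn_bounded}
D_n(u)=D_n(P_nu)\le6\norm{u}_2^2.
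\end{equation}
For real numbers $t_0,t_1,t_2$ with mean $\bar t$ and any $s\in\R$, we have
\begin{equation}\label{eqn_three}
\sum_{i<j}(t_i-t_j)^2=3\sum_i(t_i-\bar t)^2\le3\sum_i(t_i-s)^2.
\end{equation}
Let $a=P_nu$ and $b=P_{n+1}u$. Since $a(w)$ is the mean of $b(w0),b(w1),b(w2)$, it follows from (G1) and \eqref{eqn_three} that
\begin{equation}\label{eqn_split}
3^{n+1}D_{n+1}(u)=3\sum_{w\in W_n}\sum_{i}\bigl(b(wi)-a(w)\bigr)^2+\sum_{v\sim w\text{ in }W_n}\bigl(b(v_w)-b(w_v)\bigr)^2.
\end{equation}

\begin{lemma}\label{lem_mono}
For all $u\in L^2(K;\nu)$, the sequence $5^nD_n(u)$ is non-decreasing.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(r+s+t)^2\le(\frac13+1+\frac13)(3r^2+s^2+3t^2)$. Hence, for every edge $v\sim w$ of $W_n$,
$$\bigl(a(v)-a(w)\bigr)^2\le\frac53\Bigl[3\bigl(a(v)-b(v_w)\bigr)^2+\bigl(b(v_w)-b(w_v)\bigr)^2+3\bigl(b(w_v)-a(w)\bigr)^2\Bigr].$$
Sum over the edges. By (G1), each child occurs for at most one edge, so \eqref{eqn_split} gives $3^nD_n(u)\le\frac53\cdot3^{n+1}D_{n+1}(u)$. That is, $D_n(u)\le5D_{n+1}(u)$.
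\end{proof}

\begin{lemma}\label{lem_equiv}
For all $\beta>0$ and $u\in L^2(K;\nu)$, we have
$$\Ee_\beta(u,u)\asymp\sum_{n=1}^\infty2^{\beta n}D_n(u),$$
where both sides may be infinite.
\end{lemma}

\begin{proof}
Let $N_n$ be the set of pairs $(x,y)$ with $K_{\omega_n(x)}\cap K_{\omega_n(y)}\ne\emptyset$. Then $N_1=K\times K$, and by (G2)
$$\{|x-y|\le2^{-n-1}\}\subseteq N_n\subseteq\{|x-y|\le2^{1-n}\}.$$
Summing a geometric series gives $\sum_{n\ge1}2^{(\alpha+\beta)n}\mathbf 1_{N_n}(x,y)\asymp|x-y|^{-\alpha-\beta}$ for $x\ne y$. Since $2^\alpha=3$, we obtain
$$\Ee_\beta(u,u)\asymp\sum_{n=1}^\infty2^{\beta n}I_n,\qquad I_n=3^n\iint_{N_n}(u(x)-u(y))^2\,\nu(\md x)\nu(\md y).$$
For $v,w\in W_n$, put $\sigma_w=\int_{K_w}(u-P_nu)^2\md\nu$ and expand the square:
$$3^n\int_{K_v}\int_{K_w}(u(x)-u(y))^2\,\nu(\md x)\nu(\md y)=3^{-n}\bigl(P_nu(v)-P_nu(w)\bigr)^2+\sigma_v+\sigma_w.$$
An $n$-cell meets at most four $n$-cells, itself included. Therefore
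$$2D_n(u)\le I_n\le2D_n(u)+8\norm{u-P_nu}_2^2.$$
It remains to control the last term. By \eqref{eqn_split}, $\norm{P_ku-P_{k-1}u}_2^2\le D_k(u)$ for $k\ge2$. These differences are orthogonal, so $\norm{u-P_nu}_2^2\le\sum_{k>n}D_k(u)$, and
$$\sum_{n=1}^\infty2^{\beta n}\norm{u-P_nu}_2^2\le\sum_{k=2}^\infty D_k(u)\sum_{n<k}2^{\beta n}\le\frac1{2^\beta-1}\sum_{k=2}^\infty2^{\beta k}D_k(u).$$
This proves the lemma.
\end{proof}

\section{Regularity of $(\Ee_\beta,\Ff_\beta)$ when $\beta\in(0,\beta^*)$}\label{sec_regular}

In this section, we refine step functions into continuous functions of controlled energy, and obtain the first half of the result.

\begin{theorem}\label{thm_regular}
If $0<\beta<\beta^*$, then $(\Ee_\beta,\Ff_\beta)$ is a regular Dirichlet form on $L^2(K;\nu)$.
\end{theorem}

The proof rests on one lemma. For $a:W_n\to\R$, write $M_n(a)=\max_{v\sim w}|a(v)-a(w)|$.

\begin{lemma}\label{lem_refine}
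For all $n\ge1$ and $a:W_n\to\R$, there exists $h\in C(K)$ such that
$$\norm{h-a}_\infty\le\tfrac12M_n(a),\qquad\norm{h-a}_2^2\le4D_n(a),\qquad D_k(h)\le5^{n-k}D_n(a)\quad\text{for all }k\ge1.$$
\end{lemma}

\begin{proof}
Define $b:W_{n+1}\to\R$ by
$$b(v_w)=\tfrac45a(v)+\tfrac15a(w)\qquad\text{whenever }v\sim w,$$
and by $b(vi)=a(v)$ for the remaining children $vi$. This is unambiguous by (G1). We have
\begin{equation}\label{eqn_rule}
\sum_{w\in W_n}\sum_i\bigl(b(wi)-a(w)\bigr)^2=\tfrac2{25}\,3^nD_n(a),\qquad b(v_w)-b(w_v)=\tfrac35\bigl(a(v)-a(w)\bigr).
\end{equation}
By \eqref{eqn_three} with $s=a(w)$, the edges of type I contribute at most $\frac6{25}3^nD_n(a)$ to $3^{n+1}D_{n+1}(b)$. The edges of type II contribute $\frac9{25}3^nD_n(a)$. Hence
\begin{equation}\label{eqn_L2}
D_{n+1}(b)\le\tfrac15D_n(a),\qquad\norm{b-a}_2^2\le D_n(a).
\end{equation}
The value at a child differs from the value at its parent by at most $\frac15M_n(a)$. So the increments of $b$ are at most $\frac25M_n(a)$ on edges of type I, and by \eqref{eqn_rule} at most $\frac35M_n(a)$ on edges of type II. Hence
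\begin{equation}\label{eqn_sup}
M_{n+1}(b)\le\tfrac35M_n(a),\qquad\norm{b-a}_\infty\le\tfrac15M_n(a).
\end{equation}

Iterate the construction to get $a_n=a$, $a_{n+1}=b$, $a_{n+2},\ldots$ By \eqref{eqn_sup}, $M_k(a_k)\to0$ and the functions $a_k$ converge uniformly to a function $h$, with $\norm{h-a_k}_\infty\le\frac12M_k(a_k)$ for all $k\ge n$. If $|x-y|\le2^{-k-1}$, then $\omega_k(x)$ and $\omega_k(y)$ are equal or adjacent by (G2), so $|h(x)-h(y)|\le2M_k(a_k)$. Thus $h$ is continuous.

By \eqref{eqn_L2}, we have $\norm{h-a}_2\le\sum_{j\ge0}5^{-j/2}D_n(a)^{1/2}\le2D_n(a)^{1/2}$. Finally, for $m\ge\max\{k,n\}$, Lemma \ref{lem_mono} and \eqref{eqn_L2} give
$$D_k(a_m)\le5^{m-k}D_m(a_m)\le5^{n-k}D_n(a).$$
Letting $m\to+\infty$ yields the bound on $D_k(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_regular}]
The form is Markovian, because replacing $u$ by $(u\vee0)\wedge1$ does not increase $|u(x)-u(y)|$. It is closed: a Cauchy sequence $\{u_j\}$ in $\Ff_\beta$ has an $L^2$ limit $u$, and Fatou's lemma along an a.e.\ convergent subsequence gives $\Ee_\beta(u-u_j,u-u_j)\to0$.

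For $u\in L^2(K;\nu)$, let $h_n$ be the function that Lemma \ref{lem_refine} assigns to $a=P_nu$. Since $2^\beta<5$, the series $\sum_k2^{\beta k}D_k(h_n)$ converges. So $h_n\in\Ff_\beta\cap C(K)$ by Lemma \ref{lem_equiv}.

If $u\in C(K)$, then uniform continuity gives
$$\norm{u-h_n}_\infty\le\norm{u-P_nu}_\infty+\tfrac12M_n(P_nu)\to0.$$
Hence $\Ff_\beta\cap C(K)$ is dense in $C(K)$, and therefore also in $L^2(K;\nu)$.

If $u\in\Ff_\beta$, then $\sum_k2^{\beta k}D_k(u)<+\infty$ by Lemma \ref{lem_equiv}. In particular,
$$\norm{u-h_n}_2\le\norm{u-P_nu}_2+2D_n(u)^{1/2}\to0.$$
For $k\le n$, the identity $P_kP_n=P_k$ and \eqref{eqn_bounded} give
$$D_k(u-h_n)=D_k(P_nu-h_n)\le6\norm{P_nu-h_n}_2^2\le24D_n(u).$$
For $k>n$, Lemmas \ref{lem_refine} and \ref{lem_mono} give $D_k(h_n)\le5^{n-k}D_n(u)\le D_k(u)$, so $D_k(u-h_n)\le4D_k(u)$. Therefore
$$\sum_{k=1}^\infty2^{\beta k}D_k(u-h_n)\le\frac{24}{1-2^{-\beta}}\sum_{k\ge n}2^{\beta k}D_k(u)\to0\qquad\text{as }n\to+\infty.$$
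By Lemma \ref{lem_equiv}, $\Ee_\beta(u-h_n,u-h_n)\to0$. Hence $\Ff_\beta\cap C(K)$ is dense in $\Ff_\beta$.
\end{proof}

The next two remarks recover auxiliary statements of \cite{GY18}. They are not needed for the walk dimension.

\begin{remark}
If $\beta>\alpha$, then every $u\in\Ff_\beta$ has a continuous version. Indeed, Lemma \ref{lem_equiv} gives $M_k(P_ku)^2\le3^kD_k(u)=O(2^{-(\beta-\alpha)k})$, and $\norm{P_{k+1}u-P_ku}_\infty\le M_{k+1}(P_{k+1}u)$. So $P_ku$ converges uniformly, and the limit is continuous by (G2), as in Lemma \ref{lem_refine}.
\end{remark}

\begin{remark}
The refinement also gives \cite[Theorem 6.1]{GY18}. Let $X=\bigcup_{n\ge0}W_n$ carry the edges above and the edges from parents to children. Give the edges within $W_n$, and those from $W_n$ to $W_{n+1}$, conductances comparable to $(3\lambda)^{-n}$, where $1/5<\lambda<1/3$. Let $m$ be a finite measure on $X$ charging every vertex. As in \cite{GY18}, compactify $X$ to $\overline X=X\cup K$, where words tend to $x\in K$ when their cells shrink to $x$. Then the graph energy, on the functions in $C(\overline X)$ of finite energy, is a regular Dirichlet form on $L^2(\overline X;m)$.

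Indeed, a function of finite energy on $X$ has increments $O((3\lambda)^{n/2})$ at level $n$. These are summable, so by (G2) the function extends continuously to $\overline X$. Closedness now follows from Fatou's lemma, and the Markov property is clear. Only uniform density remains. Given $F\in C(\overline X)$, keep its values up to level $n$, and continue by the refinements $a_k$ of $a_n=F|_{W_n}$. By \eqref{eqn_rule} and \eqref{eqn_L2}, level $k$ contributes $O((5\lambda)^{-k})$ to the energy, which is therefore finite. By \eqref{eqn_sup}, the new function differs from $F$ by at most $\frac12M_n(a_n)+\sup|F(w)-F(w')|$, where $w\in W_n$ and $w'$ is a descendant of $w$. This tends to $0$ as $n\to+\infty$, by uniform continuity.
\end{remark}

\section{Triviality of $\Ff_\beta$ when $\beta\in[\beta^*,+\infty)$}\label{sec_trivial}

In this section, we obtain the second half of the result, using only Lemmas \ref{lem_mono} and \ref{lem_equiv}.

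\begin{theorem}\label{thm_trivial}
If $\beta\ge\beta^*$, then every function in $\Ff_\beta$ is constant $\nu$-almost everywhere. Consequently, $(\Ee_\beta,\Ff_\beta)$ is a regular Dirichlet form on $L^2(K;\nu)$ exactly when $0<\beta<\beta^*$, and the walk dimension of SG is $\log5/\log2$.
\end{theorem}

\begin{proof}
Let $u\in\Ff_\beta$. Since $2^\beta\ge5$, the series $\sum_n5^nD_n(u)$ converges by Lemma \ref{lem_equiv}. Its terms are non-negative and non-decreasing by Lemma \ref{lem_mono}, so they all vanish. As $W_n$ is connected, each $P_nu$ is constant, and so is the $L^2$ limit $u$. In particular, $\Ff_\beta$ is not dense in $L^2(K;\nu)$. Together with Theorem \ref{thm_regular}, this proves the last assertion.
\end{proof}

\end{document}
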